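\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\L{{\bf L}}
\def\R{{\mathbb R}}
\def\C{{\mathcal C}}
\def\X{{\mathcal X}}
\def\Sg{{\mathcal S}}
\def\bu{{\bf u}}
\def\ve{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\def\eop{\hfill$\Box$}

\begin{document}
\title{\bf A Short Construction of Lipschitz Metrics\\ for the Variational Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan and Chen proved that conservative solutions of $u_{tt}-c(u)(c(u)u_x)_x=0$ depend Lipschitz continuously on their data, with respect to a geodesic distance of Finsler type. We give a short proof. Tangent vectors are measured directly in characteristic coordinates, where they satisfy a single differential inequality. A weight built from the conserved momentum absorbs its right hand side, and Green's theorem yields the estimate, whatever singularities the solution may have. Neither a wave interaction estimate nor the generic regularity theorem is needed.
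\end{abstract}

\section{Introduction}

This paper is concerned with the stability of conservative solutions to
\begin{equation}\label{eq}
u_{tt}-c(u)\bigl(c(u)u_x\bigr)_x~=~0,\qquad\qquad (u,u_t)(0,\cdot)=(u_0,u_1),
\end{equation}
where $c$ is smooth and $c\geq c_0>0$. For data in $H^1(\R)\times\L^2(\R)$ these solutions exist for all times and are unique \cite{BCZ,BZ,HR}. Their gradients can blow up \cite{GHZ}, and part of the energy
$$E~\doteq~\int\bigl[u_1^2+c^2(u_0)u_{0,x}^2\bigr]\,dx$$
can concentrate on a null set. The norm of $H^1\times\L^2$ is therefore unsuited to stability estimates. Bressan and Chen \cite[Theorem~7]{BC} found a geodesic distance $d^*$ such that solutions with energy at most $K$ satisfy
\begin{equation}\label{goal}
d^*\bigl((u,u_t)(\tau),\,(\tilde u,\tilde u_t)(\tau)\bigr)~\leq~C_{K,T}\,d^*\bigl((u_0,u_1),\,(\tilde u_0,\tilde u_1)\bigr),\qquad 0\leq\tau\leq T.
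\end{equation}
Their proof differentiates in time a norm consisting of six weighted integrals, and closes the estimates by means of interaction potentials and a hierarchy of small constants. It then carries the result across each type of generic singularity, and concludes with the generic regularity theorem of \cite{BCgen}. Later work on other equations \cite{CCS1,CCS2,CHS} builds on the same framework, and we know of no other proof of (\ref{goal}).

Our argument rests on three observations.
\begin{itemize}
\item In characteristic coordinates $X,Y$, the equation has the form $V_Y=qA$, $W_X=pB$, where $A,B$ are smooth and $p,q$ are positive densities. If a family of solutions is differentiated at fixed $(X,Y)$, instead of at fixed time, the sizes $F,G$ of the two halves of the tangent vector satisfy
$$|F_Y|+|G_X|~\leq~C\,(qF+pG).$$
No cancellation is involved.
\item Conservation of momentum provides a function $\Phi$ with $\Phi_X=p/2c$ and $\Phi_Y=q/2c$, which differs from the time $t$ by a bounded amount. The weight $e^{-\lambda\Phi}$ absorbs the right hand side above.
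\item The curves of constant time are monotone in the $X$-$Y$ plane. Green's theorem applies between any two of them, so singularities need no separate treatment.
\end{itemize}
The results are the following.
\begin{itemize}
\item Proposition~1 bounds the growth of tangent vectors. It is the only estimate we need on their evolution.
\item Theorem~2 deduces that the flow is Lipschitz continuous for the resulting geodesic distance. By Propositions~2 and~3, this distance compares with the Sobolev, $\L^1$ and Wasserstein distances as $d^*$ does.
\item Theorem~3 gives (\ref{goal}) for $d^*$ itself. We show that the norm of \cite{BC} is equivalent to ours, and use Sard's theorem to meet the genericity requirement in the definition of $d^*$. This part is independent of Section~4.
\end{itemize}

Several ingredients come from earlier work. The semilinear system and the two closed forms in Lemma~1 are due to Bressan and Zheng \cite{BZ}. Potentials for energy and momentum were used as unknowns by Holden and Raynaud \cite{HR}. An exponential weight, involving the energy of approaching waves, appears in the uniqueness proof of \cite{BCZ}. For first order equations, Lipschitz metrics were built by optimal transport in \cite{BF}, and in Lagrangian variables modulo relabeling in \cite{BHR,GHR}. From \cite{BC} we take the geodesic construction, the expression of a norm as a line integral, and the interpolation in Proposition~2. Lemma~3 is a reduced form, at a single time, of the perturbation argument in \cite{BCgen}. Our contribution is the direct proof of Proposition~1, and the equivalence of norms in Lemma~2.

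\section{Conservative solutions in characteristic coordinates}

Set $R\doteq u_t+cu_x$, $S\doteq u_t-cu_x$, and $\Psi(u)\doteq\int_0^uc(s)\,ds$. Following \cite{BZ}, let $X$ and $Y$ be constant along backward and forward characteristics respectively, and let
$$\alpha\doteq2\arctan R,\qquad\beta\doteq2\arctan S,\qquad p\doteq\frac{1+R^2}{X_x},\qquad q\doteq\frac{1+S^2}{-Y_x}.$$
Angles are taken modulo $2\pi$. We collect the unknowns in two overlapping vectors
$$V~\doteq~(t,x,u,\alpha,\log p),\qquad\qquad W~\doteq~(t,x,u,\beta,\log q).$$
The semilinear system of \cite{BZ} then reads
\begin{equation}\label{sys}
V_Y~=~q\,A(u,\alpha,\beta),\qquad\qquad W_X~=~p\,B(u,\alpha,\beta),
\end{equation}
where
\begin{align*}
A&\doteq\Bigl(\frac{1+\cos\beta}{4c},~-\frac{1+\cos\beta}{4},~\frac{\sin\beta}{4c},~\frac{c'(\cos\beta-\cos\alpha)}{8c^2},~\frac{c'(\sin\beta-\sin\alpha)}{8c^2}\Bigr),\\
B&\doteq\Bigl(\frac{1+\cos\alpha}{4c},~\phantom{-}\frac{1+\cos\alpha}{4},~\frac{\sin\alpha}{4c},~\frac{c'(\cos\alpha-\cos\beta)}{8c^2},~\frac{c'(\sin\alpha-\sin\beta)}{8c^2}\Bigr).
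\end{align*}

{\bf Definition 1.} {\it A {\bf chart} is a $\C^\infty$ solution of (\ref{sys}) on $\R^2$ such that $t$ maps every horizontal and every vertical line onto $\R$. A {\bf cross section} is a Lipschitz curve along which $X$ increases from $-\infty$ to $+\infty$ and $Y$ decreases from $+\infty$ to $-\infty$, not necessarily strictly.}

The map $(X,Y)\mapsto(t,x)$ may degenerate: this happens where $\alpha=\pi$ or $\beta=\pi$, and we make no assumption on these sets. In any case $t$ is nondecreasing in both variables. Hence
$$\Gamma_\tau~\doteq~\partial\{t<\tau\}$$
is the graph of a $1$-Lipschitz function over the line $X+Y=0$, and is a cross section. Since $dt=0$ along it,
\begin{equation}\label{dx}
dx~=~\cos^2\frac\alpha2\;p\,dX~=~\cos^2\frac\beta2\;q\,|dY|\qquad\hbox{on }\Gamma_\tau.
\end{equation}

{\bf Lemma 1.} {\it For every chart there exist smooth functions $H,\Phi$ with
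\begin{equation}\label{pot}
d(x+H)~=~\frac{p\,dX-q\,dY}{2},\qquad\qquad d\Phi~=~\frac{p\,dX+q\,dY}{2c(u)}.
\end{equation}
Call $E\doteq\osc_{\R^2}H$ the energy of the chart. Then $dH$ is a positive measure of mass $E$ on every cross section, and
\begin{equation}\label{bounds}
\osc_{\R^2}(\Phi-t)~\leq~\frac{2E}{c_0},\qquad\qquad|u|~\leq~\sup_{\Gamma_0}|u|+\sqrt{E|t|/c_0}\,.
\end{equation}}

{\bf Proof.} Both forms in (\ref{pot}) are closed, because (\ref{sys}) gives
\begin{equation}\label{cons}
p_Y+q_X=0,\qquad\qquad\Bigl(\frac pc\Bigr)_Y=\Bigl(\frac qc\Bigr)_X=-\frac{c'}{8c^3}(\sin\alpha+\sin\beta)\,pq.
\end{equation}
Subtracting $dx$ and $dt$ we find
\begin{equation}\label{H}
H_X=c\,(\Phi-t)_X=\frac{1-\cos\alpha}{4}\,p,\qquad\qquad-H_Y=c\,(\Phi-t)_Y=\frac{1-\cos\beta}{4}\,q.
\end{equation}
Thus $H_X\geq0\geq H_Y$. A cross section has points to the upper left and to the lower right of any given point, so along it $H$ increases from $\inf H$ to $\sup H$. On a horizontal or vertical segment $\Phi-t$ varies by at most $E/c_0$, and any two points are joined by two such segments. Finally, $c\,u_Y^2=t_Y|H_Y|$, and the bound on $u$ follows from the Cauchy--Schwarz inequality on vertical segments starting from $\Gamma_0$. \eop

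A chart {\it represents} a pair $\bu=(u,\mu)$, consisting of a function $u(t,x)$ and measures $\mu^t$, if $(t,x,u)$ parameterizes the graph of $u$ and each $\mu^\tau$ is the image under $x$ of the measure $dH$ on $\Gamma_\tau$. From the existence theory we use the following facts.

{\bf Theorem 1} (\cite{BCZ,BZ,HR}){\bf .} {\it
\begin{itemize}
\item[(i)] Each $(u_0,u_1)\in H^1\times\L^2$ determines a unique conservative solution $\bu=(u,\mu)$, defined for all $t\in\R$. Here $u$ is a continuous weak solution with $(u,u_t)(t)\in H^1\times\L^2$. The energy measure $\mu^t$ has mass $E$ and absolutely continuous part $(u_t^2+c^2u_x^2)\,dx$. If $\mu^\tau$ has no singular part, the translate $\Sg_\tau\bu\doteq\bu(\tau+\cdot)$ is the conservative solution with data $(u,u_t)(\tau)$.
\item[(ii)] If a sequence of data converges in $H^1\times\L^2$, then
\begin{equation}\label{conv}
u_n\to u\quad\hbox{locally uniformly},\qquad\qquad\mu_n^t\rightharpoonup\mu^t\quad\hbox{for every }t.
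\end{equation}
\item[(iii)] On a line $X+Y=\mbox{const}$, with $\partial_\xi\doteq\partial_X-\partial_Y$, prescribe smooth values of $V,W$ such that
\begin{equation}\label{comp}
\begin{gathered}
4\Psi(u)_\xi=p\sin\alpha-q\sin\beta,\\
4x_\xi=(1+\cos\alpha)p+(1+\cos\beta)q,\qquad 4c\,t_\xi=(1+\cos\alpha)p-(1+\cos\beta)q.
\end{gathered}
\end{equation}
They extend to a unique smooth solution of (\ref{sys}) on $\R^2$, depending smoothly on parameters. If this is a chart, it represents a conservative solution, whose energy may be concentrated at $t=0$.
\item[(iv)] For smooth data in $H^1\times\L^2$, the solution in (i) is represented by the chart whose values at the points $(x,-x)$ are
\begin{equation}\label{std}
V=\bigl(0,x,u_0,2\arctan R,\log(1+R^2)\bigr),\quad W=\bigl(0,x,u_0,2\arctan S,\log(1+S^2)\bigr).
\end{equation}
\end{itemize}}

{\bf Remark 1.} The formulation with data on a line is that of \cite[Section~2]{BCgen}. Where the sources take $c,c'$ bounded, one modifies $c$ outside the range allowed by (\ref{bounds}).

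Part (ii) is used only in Proposition~2. It is usually stated for $u$ alone, so we add the argument for the measures. In \cite{BZ}, the system is solved with $p=q=1$ on the curve $X=\int_0^x(1+R^2)$, $Y=-\int_0^x(1+S^2)$, and $\mu^\tau$ is the image of $dH$. When the data converge, these curves converge locally uniformly. So do the primitives $\int_0^Xe^{i\alpha}=\int_0^{x(X)}(1+iR)^2$. Having modulus one, the boundary values of $e^{i\alpha}$ then converge in $\L^2_{loc}$, and likewise those of $e^{i\beta}$. On bounded sets $u,p,q$ are uniformly bounded, so Gronwall's lemma gives convergence of all variables in $\L^1_{loc}$. The equi-Lipschitz functions $t,x,H$ therefore converge locally uniformly. This suffices, because $H=\mu^t(\,]-\infty,x])+\mbox{const}$ wherever $x$ is not an atom of $\mu^t$.

\section{Growth of tangent vectors}

From now on $K$ is a bound for the energy, $T$ for the time, and $M$ for $|u|$ at time zero. We write $C$ for constants depending only on $K,T,M$ and the function $c$. The number $M$ serves only to bound $c,c',c''$ on the range of $u$. If these three functions are bounded, no constant depends on $M$.

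Consider a family of charts depending smoothly on a parameter $\theta$. A dot denotes $\partial_\theta$ at fixed $(X,Y)$. We define the norm of the tangent vector on a cross section $\Gamma$ by
\begin{equation}\label{N}
N(\Gamma)~\doteq~\int_\Gamma|\dot V|\,p\,dX+|\dot W|\,q\,|dY|.
\end{equation}

{\bf Proposition 1.} {\it Fix $\theta$, and assume that the chart has energy $\leq K$ and satisfies $|u|\leq M$ on $\Gamma_0$. Let $\Gamma,\Gamma'$ be cross sections contained in $\{|t|\leq T\}$, one lying above the other. Then}
\begin{equation}\label{key}
N(\Gamma')~\leq~C\,N(\Gamma).
\end{equation}

{\bf Proof. 1.} On the region $\Omega$ between the two curves we have $|t|\leq T$, and hence $|u|\leq M+\sqrt{KT/c_0}$. On this range, let $L$ be a bound for $|A|+|DA|$, for $|B|+|DB|$, and for $c$. Differentiating (\ref{sys}) gives
$$|\dot V_Y|~=~q\,\bigl|A\,\partial_\theta\log q+DA\cdot(\dot u,\dot\alpha,\dot\beta)\bigr|~\leq~Lq\,\bigl(|\dot V|+|\dot W|\bigr).$$
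Moreover $|p_Y|\leq Lpq$. The locally Lipschitz functions $F\doteq p|\dot V|$ and $G\doteq q|\dot W|$ thus satisfy $|F_Y|\leq L(2qF+pG)$ a.e. Adding the symmetric bound for $G_X$, we obtain
$$|F_Y|+|G_X|~\leq~3L\,(qF+pG).$$

{\bf 2.} Set $\lambda\doteq6L^2$. By (\ref{pot}),
\begin{equation}\label{div}
\bigl(e^{-\lambda\Phi}G\bigr)_X+\bigl(e^{-\lambda\Phi}F\bigr)_Y~\leq~e^{-\lambda\Phi}\Bigl(3L-\frac{\lambda}{2c}\Bigr)(qF+pG)~\leq~0.
\end{equation}
Suppose that $\Gamma'$ lies above $\Gamma$. Integrate (\ref{div}) over the bounded set $\Omega\cap\{X<n,\,Y<n\}$. The outward flux through the sides $X=n$ and $Y=n$ is nonnegative. Letting $n\to\infty$, we get
$$\int_{\Gamma'}e^{-\lambda\Phi}\bigl(F\,dX+G\,|dY|\bigr)~\leq~\int_{\Gamma}e^{-\lambda\Phi}\bigl(F\,dX+G\,|dY|\bigr).$$
By (\ref{bounds}), $\osc_\Omega\Phi\leq2T+2K/c_0$. This proves (\ref{key}) with $C=e^{2\lambda(T+K/c_0)}$. If $\Gamma'$ lies below $\Gamma$, use the weight $e^{\lambda\Phi}$, which reverses the sign in (\ref{div}), and the quadrant $\{X>-n,\,Y>-n\}$. \eop

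\section{A geodesic distance}

At a time when energy concentrates, $(u,u_t)$ does not determine the solution. We therefore take as state space the set $\X_K$ of all time translates of the solutions in Theorem~1(i) with energy $\leq K$. The flow is the translation $\Sg_\tau$. A datum in $H^1\times\L^2$ is identified with its solution. Thus $\Sg_\tau\bu$ is the datum $(u,u_t)(\tau)$ whenever $\mu^\tau$ has no singular part.

{\bf Definition 2.} {\it An {\bf admissible path} $\gamma$ is a map $[0,1]\ni\theta\mapsto\bu^\theta\in\X_K$, continuous in the sense of (\ref{conv}), together with a smooth family of charts representing it outside a finite set of values of $\theta$. Its length at time $\tau$ is
$$\|\gamma\|_\tau~\doteq~\int_0^1N^\theta(\Gamma^\theta_\tau)\,d\theta.$$
For $\bu\neq\tilde\bu$, we let $d_K(\bu,\tilde\bu)\in[0,+\infty]$ be the infimum of $\|\gamma\|_0$ over all admissible paths from $\bu$ to $\tilde\bu$. We set $d_K(\bu,\bu)\doteq0$.}

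As with $d^*$, the value $+\infty$ can occur. Proposition~2 gives a condition for finiteness.

{\bf Theorem 2.} {\it Let $c$ be smooth, with $c\geq c_0>0$. Then $d_K$ is a distance on $\X_K$, and
\begin{equation}\label{lip}
d_K(\Sg_\tau\bu,\,\Sg_\tau\tilde\bu)~\leq~C\,d_K(\bu,\tilde\bu)\qquad\hbox{for }|\tau|\leq T.
\end{equation}
If $c,c',c''$ are bounded, $C$ depends only on $K$ and $T$. In general it also depends on a bound for $\|u(0,\cdot)\|_{\L^\infty}+d_K(\bu,\tilde\bu)$. In every case, the flow is uniformly Lipschitz continuous for $\min\{d_K,1\}$ on bounded sets of data in $H^1\times\L^2$ with energy $\leq K$.}

{\bf Proof. 1.} Let $\gamma$ join $\bu$ to $\tilde\bu$. Replacing $t$ by $t-\tau$ in its charts gives an admissible path from $\Sg_\tau\bu$ to $\Sg_\tau\tilde\bu$. By Proposition~1,
$$d_K(\Sg_\tau\bu,\,\Sg_\tau\tilde\bu)~\leq~\|\gamma\|_\tau~\leq~C\,\|\gamma\|_0.$$
If $c,c',c''$ are bounded, (\ref{lip}) follows by taking the infimum.

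{\bf 2.} Otherwise we need a bound $M$ along $\gamma$. We may assume $\|\gamma\|_0\leq d_K(\bu,\tilde\bu)+1$. The function $g\doteq u^\theta(0,\cdot)-u(0,\cdot)$ satisfies $\|g_x\|_{\L^2}\leq2\sqrt K/c_0$, and (\ref{L1}) below gives $\|g\|_{\L^1}\leq(1+c_0^{-1})\|\gamma\|_0$. The bound follows from the inequality $\|g\|^3_{\L^\infty}\leq\|g\|_{\L^1}\|g_x\|^2_{\L^2}$.

{\bf 3.} Paths can be reversed and concatenated, so $d_K$ is symmetric and satisfies the triangle inequality. If $d_K(\bu,\tilde\bu)=0$, the same holds for all translates by (\ref{lip}). Proposition~3 then gives $u(\tau,\cdot)=\tilde u(\tau,\cdot)$ and $\mu^\tau=\tilde\mu^\tau$ for every $\tau$. \eop

It remains to bound $d_K$ from above and from below. Write
$$\|(f,g)\|_\sharp~\doteq~\|f\|_{H^1}+\|f\|_{W^{1,1}}+\|g\|_{\L^2}+\|g\|_{\L^1}.$$

{\bf Proposition 2.} {\it For data in $H^1\times\L^2$ with energy $\leq K$ and $|u_0|,|\tilde u_0|\leq M$, one has}
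$$d_K\bigl((u_0,u_1),(\tilde u_0,\tilde u_1)\bigr)~\leq~C\,\|(u_0-\tilde u_0,\,u_1-\tilde u_1)\|_\sharp\,.$$

{\bf Proof. 1.} As in \cite{BC}, use the variables $(\psi,u_1)$ with $\psi\doteq\Psi(u_0)$. Then $R,S=u_1\pm\psi_x$ are linear and the energy is convex. Along a segment joining two smooth data take the charts (\ref{std}). The curve $\Gamma_0$ is the line $X+Y=0$, and on it
$$p|\dot V|~\leq~c_0^{-1}(1+R^2)|\dot\psi|+2(1+|R|)|\dot R|,$$
with a similar bound for $q|\dot W|$. Hence $N(\Gamma_0)\leq C\|(\dot\psi,\dot u_1)\|_\sharp$.

{\bf 2.} Every datum with energy $\leq K$ is a limit, for $\|\cdot\|_\sharp$, of smooth data with energy $\leq K$. Indeed, one can lower a positive energy slightly by a compactly supported change, and then mollify using a partition of unity. We can therefore join the two data by a polygon with smooth vertices accumulating only at its ends, and with $\sharp$-length at most $2\|(\psi-\tilde\psi,u_1-\tilde u_1)\|_\sharp$. Parameterize it smoothly, stopping at each vertex. By Theorem~1(ii) this is an admissible path, and step~1 bounds its length.

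{\bf 3.} To return from $\psi$ to $u_0$, write
$$(\psi-\tilde\psi)_x~=~c(u_0)(u_0-\tilde u_0)_x+\bigl(c(u_0)-c(\tilde u_0)\bigr)\tilde u_{0,x}.$$
The last term is bounded by $C\|u_0-\tilde u_0\|_{H^1}$ in both $\L^1$ and $\L^2$. \eop

{\bf Proposition 3.} {\it Every admissible path from $\bu$ to $\tilde\bu$ satisfies
\begin{equation}\label{L1}
\|u(0,\cdot)-\tilde u(0,\cdot)\|_{\L^1}~\leq~(1+c_0^{-1})\,\|\gamma\|_0\,.
\end{equation}
If $|u^\theta(0,\cdot)|\leq M$ along the path, then also}
\begin{equation}\label{Was}
\sup_{\|f\|_{\C^1}\leq1}\Bigl|\int f\,d\mu^0-\int f\,d\tilde\mu^0\Bigr|~\leq~C\,\|\gamma\|_0\,.
\end{equation}

{\bf Proof. 1.} Let $f\in\C^1_c$. For (\ref{L1}) take $|f|\leq1$ and $\omega\doteq f(x)\,u\,dx$. For (\ref{Was}) take $\|f\|_{\C^1}\leq1$ and $\omega\doteq f(x)\,dH$. We must bound the increment of the continuous function $I(\theta)\doteq\int_{\Gamma_0^\theta}\omega^\theta$.

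Fix a non-exceptional $\theta$ and put $\Gamma\doteq\Gamma_0^\theta$. Since $f$ has compact support and $x\to\pm\infty$ at the ends of $\Gamma$, for small $h$ all integrals below are confined to a fixed rectangle $Q$. We choose it with two opposite corners on $\Gamma$.

{\bf 2.} First vary the form, keeping the curve fixed. The derivative of $\int_\Gamma\omega^{\theta+h}$ at $h=0$ is
$$\int_\Gamma f\,(\dot u\,dx-\dot x\,du),\qquad\hbox{respectively}\qquad\int_\Gamma f'\dot x\,dH+f\,d\dot H,$$
after an integration by parts in the first case. By (\ref{sys}) and (\ref{H}), these are bounded by $(\frac12+\frac1{4c_0})N(\Gamma\cap Q)$ and by $CN(\Gamma\cap Q)$.

{\bf 3.} Next move the curve from $\Gamma$ to $\Gamma_0^{\theta+h}$, working in the chart $\theta+h$. The change is the integral of $d\omega$ over the region $\Omega\subset Q$ between the two curves. From $x_X=ct_X$ and $x_Y=-ct_Y$ we get
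$$|d\omega|~\leq~b\,(p\,t_Y+q\,t_X)\,dX\,dY,$$
with $b=1/4$ in the first case and $b=c/2\leq C$ in the second. On $\Omega$ we have $t\geq0$ below $\Gamma$ and $t\leq0$ above it. Apply Green's theorem to the field $(q,p)\max\{t,0\}$ on the part of $Q$ below $\Gamma$, and to $(q,p)\min\{t,0\}$ on the part above. Since $p_Y+q_X=0$, and the sides of $Q$ contribute nonpositive terms,
$$\iint_\Omega(p\,t_Y+q\,t_X)\,dX\,dY~\leq~\int_{\Gamma\cap Q}|t|\,\bigl(p\,dX+q\,|dY|\bigr)~\leq~|h|\,N(\Gamma\cap Q)+o(h).$$
Here we used that $t=h\dot t+o(h)$ on $\Gamma\cap Q$.

The Dini derivatives of $I$ are thus finite outside a finite set, and bounded in modulus by $(1+c_0^{-1})N(\Gamma)$ or by $CN(\Gamma)$. Integration in $\theta$ completes the proof. \eop

Taking the infimum, with $M$ as in step~2 of Theorem~2, gives both bounds with $d_K(\bu,\tilde\bu)$ in place of $\|\gamma\|_0$.

{\bf Remark 2.} A bound on the range of $u$ is needed in \cite{BC} as well. There it comes from Remark~2 and from the standing assumption (3.1), that supports lie in a fixed interval $[0,L_0]$. For such data $|u_0|\leq\sqrt{KL_0}/c_0$, and $d_K$ is bounded by Proposition~2. The constant in (\ref{lip}) then depends only on $K$ and $T$, for every smooth $c\geq c_0$.

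\section{The distance of Bressan and Chen}

We first recall the norm of \cite[Section~3]{BC}. Let $v,r$ be the variations of $u,R$ at fixed $(t,x)$. Let $w,z$ be the shifts of the backward and forward characteristics at fixed $t$, and set
$$\tilde r~\doteq~r+wR_x-\frac{c'}{8c^2}(w-z)S^2,\qquad\qquad\rho~\doteq~w_x+\frac{c'}{4c^2}(w-z)S.$$
The norm $N^*_\tau$ at time $\tau$ is the sum of weighted $\L^1(dx)$ norms of
\begin{equation}\label{six}
w(1+R^2),\quad\tilde r,\quad\Bigl(v+\frac{Rw-Sz}{2c}\Bigr)(1+R^2),\quad\rho,\quad R\rho,\quad2R\tilde r+R^2\rho,
\end{equation}
and of the six symmetric expressions for forward waves. The $\ell$-th weight lies between $\kappa_\ell$ and $(1+2K)\kappa_\ell$. For us the $\kappa_\ell$ can be any positive constants, on which $C$ may now depend.

To write (\ref{six}) in a chart, put $k\doteq c'/4c$ and $m\doteq2x_X=p\cos^2\frac\alpha2$, so that $dx=m\,dX$ on $\Gamma_\tau$. At a regular point, the $\theta$-derivative at fixed $X$ and $t$ is $D=\partial_\theta-\dot t\,(\partial_t-c\partial_x)$. We have $w=Dx$, $r+wR_x=DR$, and $w_x=Dm/m$. Since
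$$R_t-cR_x=k(R^2-S^2),\qquad\qquad m_t-cm_x=-2k(R-S)m,$$
it follows that
$$w=\dot x+c\dot t,\qquad z=\dot x-c\dot t,\qquad\tilde r=\dot R-k\dot tR^2,\qquad\rho=\frac{\dot m}{m}+2k\dot tR.$$
Moreover $v+(Rw-Sz)/2c=v+u_x\dot x+u_t\dot t=\dot u$. The densities of (\ref{six}) with respect to $dX$ are therefore
\begin{equation}\label{J}
\begin{aligned}
J_1&=pw,&J_2&=p\Bigl(\frac{\dot\alpha}2-k\dot t\sin^2\frac\alpha2\Bigr),&J_3&=p\dot u,\\
J_4&=\dot m+k\dot t\,p\sin\alpha,\quad&J_5&=\frac{\dot p}{2}\sin\alpha+p\,(2k\dot t-\dot\alpha)\sin^2\frac\alpha2,\quad&J_6&=\dot p-\dot m.
\end{aligned}
\end{equation}
We write $J_\ell'$ for the forward densities, with respect to $|dY|$. As in \cite[Section~5]{BC}, the line integrals of these smooth densities define $N^*_\tau$ also when $\Gamma_\tau$ contains singular points.\footnote{The formula for $J_3$ in Section~5 of the arXiv version of \cite{BC} has an extra term, which does not agree with the definition in its Section~3. We follow the definition.}

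{\bf Lemma 2.} {\it For a chart as in Proposition~1 and $|\tau|\leq T$, one has}
$$C^{-1}N(\Gamma_\tau)~\leq~N^*_\tau~\leq~C\,N(\Gamma_\tau).$$

{\bf Proof.} The upper bound holds because $|J_\ell|\leq Cp|\dot V|$ and $|J'_\ell|\leq Cq|\dot W|$. For the lower bound, assume $N^*_\tau<\infty$ and let $\sigma\doteq|w|+|z|\geq|\dot x|+c|\dot t|$. By (\ref{J}),
$$p|\dot V|~\leq~2|J_2|+|J_3|+|J_4|+|J_6|+Cp\,\sigma,$$
and similarly for $q|\dot W|$. Since $p\,dX+q|dY|=2(dx+dH)$, it suffices to bound $\int\sigma\,dx$ and $\sup\sigma$ on $\Gamma_\tau$. By (\ref{dx}),
$$\int\sigma\,dx~\leq~\int|J_1|\,dX+|J_1'|\,|dY|~\leq~CN_\tau^*.$$
In particular $\inf\sigma=0$. Differentiating $x_X=ct_X$ and $x_Y=-ct_Y$ in $\theta$, we find
$$dw~=~J_4\,dX+k\dot t\,q\sin\beta\,dY-c'\dot u\,dt,$$
and a symmetric formula for $dz$. Along $\Gamma_\tau$ this gives
$$|d\sigma|~\leq~\bigl(|J_4|\,dX+|J_4'|\,|dY|+C\sigma\,dx\bigr)+C\sigma\,dH.$$
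The bracket has total mass $\leq CN^*_\tau$, and $dH$ has mass $\leq K$. Gronwall's lemma yields $\sup\sigma\leq CN_\tau^*$. \eop

Together, Lemma~2 and Proposition~1 give $N_\tau^*\leq CN_0^*$ for every smooth family of charts. This contains the length estimate \cite[Theorem~5]{BC}. To obtain (\ref{goal}) we must still respect the class of paths allowed in the definition of $d^*$.

A chart is {\it generic at time $\tau$} if, on the set $\{t=\tau\}$,
\begin{equation}\label{gen}
(\alpha,\alpha_X)=(\pi,0)~\Longrightarrow~\alpha_Y\alpha_{XX}\neq0,\qquad\quad(\beta,\beta_Y)=(\pi,0)~\Longrightarrow~\beta_X\beta_{YY}\neq0.
\end{equation}
These are conditions (G1) and (G2) of \cite{BC}. They imply (G3), because $\alpha_Y=\beta_X=0$ where $\alpha=\beta=\pi$.

In this section a {\it path} is a continuous family of charts with energy $\leq K$ which is smooth, as in \cite[Section~6]{BC}, apart from finitely many corners in $\theta$. Supports are bounded, as in \cite[Section~3]{BC}. This means that $u=\alpha=\beta=0$ on two {\it outer quadrants} $\{X\leq-n,\,Y\geq n\}$ and $\{X\geq n,\,Y\leq-n\}$. A path is {\it piecewise regular} if all but finitely many of its charts are generic at time zero. The distance $d^*$ is the infimum of
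$$\|\gamma\|^*~\doteq~\int_0^1N_0^*\,d\theta$$
over piecewise regular paths joining two solutions. This includes the infimum over relabelings.

{\bf Lemma 3.} {\it Let $\gamma$ be a path whose end charts are generic at time $\tau$. There are paths $\gamma_\ve$, depending smoothly on a small parameter $\ve\in\R^\nu$, with $\gamma_0=\gamma$, such that
\begin{itemize}
\item[(i)] $\gamma_\ve$ has the same end charts and energies as $\gamma$, and agrees with it on two fixed outer quadrants;
\item[(ii)] for a.e.~$\ve$, all but finitely many charts of $\gamma_\ve$ are generic at time $\tau$.
\end{itemize}}

{\bf Proof. 1.} Away from the outer quadrants the set $\{|t-\tau|\leq1\}$ is bounded, so (\ref{gen}) is stable under small perturbations. Hence it holds for $\theta$ within some $\delta>0$ of the endpoints, and will persist there for small $\ve$. Consider the compact set of points $(X,Y,\theta)$ with $\delta\leq\theta\leq1-\delta$ at which
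$$\Xi~\doteq~(\alpha-\pi,~\alpha_X,~t-\tau)~=~0.$$

{\bf 2.} Let $P=(X_0,Y_0,\theta_0)$ be such a point. Parameterize the line $X+Y=X_0+Y_0$ by $\xi=X-X_0$. Take a cutoff $\chi(\xi,\theta)\geq0$, equal to $1$ near $(0,\theta_0)$ and supported where $\cos\alpha<0$ and $0<\theta<1$. Change the data on the line as follows.
\begin{itemize}
\item Keeping $p(1-\cos\alpha)$ fixed, add $\partial_\xi\bigl[(\ve_1\xi+\ve_2\xi^2)\chi\bigr]$ to $p\sin\alpha$. These two quantities determine $p$ and $\alpha$ smoothly.
\item In the left outer quadrant, add to $p$ a translate in $\xi$ of $\ve_3\chi$.
\item Recompute $u,x,t$ from the left by (\ref{comp}). Then $u$ is unchanged at $\xi=0$ and off the support of $\chi$. In the right outer quadrant, where $2x_\xi=p+q$ and $2c(0)t_\xi=p-q$, add small multiples of a fixed bump function to $p$ and $q$ so that $x,t$ regain their old values.
\end{itemize}
Now solve (\ref{sys}) using Theorem~1(iii). The new solutions agree with the old ones on two outer quadrants, so they are charts by the monotonicity of $t$. By (\ref{H}), $dH$ is unchanged on the line. Thus (i) holds.

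At $P$, the value of $\alpha$ depends only on $\ve_1$, and that of $\alpha_X=\alpha_\xi+\alpha_Y$ only on $\ve_1,\ve_2$. At $\ve=0$,
$$\partial_{\ve_1}\alpha=-1/p,\qquad\qquad\partial_{\ve_2}\alpha_X=-2/p,\qquad\qquad\partial_{\ve_3}t>0.$$
Hence $D_\ve\Xi$ is invertible near $P$.

{\bf 3.} Cover the zero set of $\Xi$ by finitely many such neighborhoods, and do the same for $(\beta-\pi,\beta_Y,t-\tau)$. Perform the corresponding changes one after another, with independent parameters, placing the bumps further out each time. For small $\ve$, the map $D_\ve\Xi$ is then onto at every zero of $\Xi$ with $\delta\leq\theta\leq1-\delta$.

On each interval of smoothness in $\theta$, apply Sard's theorem to the projection of the manifold $\{\Xi=0\}$ onto the parameter $\ve$. For a.e.~$\ve$, zero is a regular value of the map $(X,Y,\theta)\mapsto\Xi\in\R^3$. Its zeros are then isolated, hence finite in number. The same holds for $\beta$, and (ii) follows. \eop

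{\bf Theorem 3.} {\it Let $c$ be smooth, with $c\geq c_0>0$, and let $0\leq\tau\leq T$. Let $\gamma$ be a piecewise regular path from $\bu$ to $\tilde\bu$, with $|u^\theta(0,\cdot)|\leq M$, whose end charts are generic at time $\tau$. Then}
\begin{equation}\label{final}
d^*(\Sg_\tau\bu,\,\Sg_\tau\tilde\bu)~\leq~C\,\|\gamma\|^*.
\end{equation}

{\bf Proof.} We may assume $\tau>0$. Take $\gamma_\ve$ as in Lemma~3(ii), and write $N_\ve$ for its norm (\ref{N}). After the translation $t\mapsto t-\tau$, it is a piecewise regular path from $\Sg_\tau\bu$ to $\Sg_\tau\tilde\bu$. Let $\Gamma_0^\theta$ be the initial curves of the unperturbed path. For small $\ve$ the perturbed time satisfies $|t|<\tau$ on them, so they lie below the perturbed curves $\Gamma_\tau$. Lemma~2 and Proposition~1, with $M+1$ in place of $M$, give
$$d^*(\Sg_\tau\bu,\,\Sg_\tau\tilde\bu)~\leq~C\int_0^1N^\theta_\ve(\Gamma_0^\theta)\,d\theta.$$
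The densities on the right depend on $\ve$ only on a bounded part of these curves, and there they converge uniformly as $\ve\to0$. The limit of the integral is $\int_0^1N^\theta(\Gamma_0^\theta)\,d\theta$, which is at most $C\|\gamma\|^*$ by Lemma~2. \eop

In \cite{BC}, the distance $d^*$ is first defined on $\C_c^\infty$ data whose solutions are generic at all times in $[0,T]$. Theorem~3 applies to paths between any two such data. Its constant depends only on $K$ and $T$ if $c,c',c''$ are bounded, and for every $c$ under the standing assumption recalled in Remark~2. Taking the infimum over $\gamma$ in (\ref{final}) thus gives (\ref{goal}). For all other data $d^*$ is defined by continuous extension, and the inequality extends with it. This is Theorem~7 of \cite{BC}. The hypothesis of \cite{BCgen} that $c''\neq0$ wherever $c'=0$ has not been used, so no approximation of the wave speed is needed.

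\end{document}
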